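\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[An integrating factor for Schr\"odinger Maps]{An integrating factor for Schr\"odinger Maps in dimensions $n\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bejenaru and of Ionescu and Kenig that Schr\"odinger Maps are globally well-posed for small data in $\dot B^{n/2}_{2,1}(\R^n)$, $n\ge3$. Once the equation is multiplied by a suitable function, the nonlinear estimates reduce to H\"older's inequality.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the small data theory of Schr\"odinger Maps in the critical Besov space. A Schr\"odinger Map is a solution $\phi:\R^n\times\R\to\mathbb S^2$ of $\phi_t=\phi\times\Delta\phi$. In a suitably oriented stereographic coordinate $z$ the equation reads
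\[
iz_t-\Delta z=-\frac{2\bar z}{1+|z|^2}(\nabla z)^2,\qquad (\nabla z)^2=\sum_{j=1}^n(\partial_jz)^2 .
\]
Following Bejenaru \cite{B2}, we treat the more general problem
\begin{equation}\label{E}
Lu=Q(u,\bar u)(\nabla u)^2,\qquad u(0)=g,\qquad\text{where } L=i\partial_t-\Delta
\end{equation}
and $Q$ is any function analytic near the origin of $\C^2$. The data lie in the scale invariant space $B=\dot B^{n/2}_{2,1}(\R^n)$.

The null structure of $(\nabla u)^2$ was pointed out in \cite{B1}, and directional local smoothing and maximal function norms were brought to the problem by Ionescu and Kenig \cite{IK1}. Global well-posedness for small data in $B$, $n\ge3$, was then proved in \cite{B2} and, for the sphere, in \cite{IK2}. It is the analogue of Tataru's theorem on wave maps \cite{Ta}. Both proofs decompose functions according to the distance to the paraboloid, called the modulation. The resulting spaces are not stable under conjugation, and much of the work goes into their behavior under products and modulation cut-offs. Recently Bejenaru \cite{B3} gave another proof, which also covers $n=2$. It rests on a refinement of the space $V^2$ and on bilinear restriction theory.

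For the geometric equation one can instead differentiate the map and choose a gauge. This gives global solutions for small data in $\dot H^{n/2}$, see \cite{BIK} for $n\ge4$ and \cite{BIKT} for $n\ge2$. Dodson \cite{D} and Dodson and Marzuola \cite{DM} simplified the function spaces by means of interaction Morawetz estimates. The last three papers use the caloric gauge, which is constructed from the harmonic map heat flow. They do not address \eqref{E} for general $Q$.

Our strategy is the following. We build a Besov space $X\subset C_tB$ from the energy, maximal function and local smoothing norms alone. These norms see only the absolute value of each dyadic piece, so it is immediate that $X$ is an algebra closed under conjugation. H\"older's inequality controls a dyadic term $c_\nu\nabla u_\mu\cdot\nabla u_\la$ whenever the factor of lowest frequency is differentiated. The difficulty lies in the other case, and there we apply the Leibniz rule. The outcome is the identity
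\begin{equation}\label{key}
c\,(\nabla u)^2=T(c,u)\,Lu+L\,G(c,u,u),
\end{equation}
in which $T$ is a paraproduct and $G$ is a bounded trilinear map into $X$. We never estimate the term $T(c,u)Lu$. Instead we solve the linear equation $a=1+T(aQ,u)$, where $Q=Q(u,\bar u)$, by a Neumann series. With $c=aQ$ that term cancels, and
\begin{equation}\label{factor}
a\,\big(Lu-Q\,(\nabla u)^2\big)=L\big(u-G(aQ,u,u)\big).
\end{equation}
Thus $a$ is an integrating factor for \eqref{E}, and the inverse function theorem applies.

\begin{theorem}\label{T}
Let $n\ge3$. There are $\e,\delta>0$, depending only on $n$ and $Q$, with the following properties.

a) If $\|g\|_B<\delta$, then \eqref{E} has exactly one global solution in $\{u\in X:\|u\|_X\le\e\}$. The map $g\mapsto u$ is Lipschitz and real analytic with values in $X\subset C_tB$.

b) If moreover $g\in\dot H^s$ for some $s>\frac n2$, then $u\in C_t\dot H^s$ and $\sup_t\|u(t)\|_{\dot H^s}\les_s\|g\|_{\dot H^s}$.

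c) Part a) also holds, with the same solution, when $X$ is replaced by the smaller space $Z^{\frac n2}$ of \cite{B2}.
\end{theorem}

This contains the main theorem of \cite{B2}. The proof of a) and b) uses no modulation decomposition, Strichartz estimate or Christ--Kiselev lemma, and b) needs no new multilinear estimate. Modulations appear only in c), because $Z^{\frac n2}$ is defined through them. As in \cite{B2,IK2}, the maximal function estimate excludes $n=2$.

Several ingredients are known. The pairing of local smoothing with maximal functions goes back to Kenig, Ponce and Vega \cite{KPV}. The linear estimates, which we prove for completeness, and the methods behind them come from \cite{IK1,IK2,B2,BIKT}. A trilinear estimate for the case in which the coefficient does not have the lowest frequency is in \cite{IK2}. For constant $Q$ the factor $e^{Qu}$ linearizes \eqref{E}, as in Nirenberg's example \cite{K}. Our $a$ is a substitute for this exponential, built one frequency at a time like Tao's gauge for wave maps \cite{Tao}. Multiplying a whole equation by an invertible coefficient to make it exact is in the spirit of Rivi\`ere \cite{R}. The map $G$ contains a normal form correction in the sense of Shatah \cite{Sh}, and gauges have been combined with normal forms to avoid Bourgain spaces for equations of Benjamin--Ono type \cite{IT,AL}. What is new here, as far as we know, is the reduction of \eqref{E} by \eqref{key} and \eqref{factor}.

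Section \ref{NO} fixes the notation, Section \ref{LI} proves the linear estimates, and Section \ref{DF} introduces $X$. We prove \eqref{key} in Section \ref{ME}. Parts a), b) and c) are proved in Section \ref{IF}, Section \ref{SM} and the Appendix, respectively.

\section{Notations and definitions}\label{NO}

Implicit constants may depend on $n$, on $Q$ and on the choices fixed in this section. The letters $\kappa,\la,\mu,\nu,d$ denote numbers in $2^{\mathbb Z}$. For a Banach space $V$, $C_tV$ is the space of bounded continuous maps $\R\to V$.

Fix a nonnegative $\varphi\in C_c^\infty((\frac12,2))$ with $\sum_\la\varphi(r/\la)=1$ for $r>0$, and let $P_\la$ have symbol $\varphi(|\xi|/\la)$. The space $B$ consists of the $g=\sum_\la P_\la g$ for which $\|g\|_B=\sum_\la\la^{n/2}\|P_\la g\|_{L^2}$ is finite.

In space-time we use the even, subadditive size $|(\xi,\tau)|=(|\xi|^2+|\tau|)^{1/2}$, and define $f_\la$ by
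\[
\widehat{f_\la}=\varphi(|(\xi,\tau)|/\la)\hat f .
\]
For $\la=1$ this symbol is smooth in $\xi$, and each of its derivatives $\partial_\tau^2\partial_\xi^\alpha$ is a finite measure. Its kernel is therefore $O(\langle t\rangle^{-2}\langle x\rangle^{-n-1})$, and so integrable. We say that $f$ has \emph{frequency $\les\la$} if $|(\xi,\tau)|\les\la$ on the support of $\hat f$.

Fix a finite set $\Theta$ of unit vectors such that every $\xi\ne0$ satisfies $\xi\cdot\theta>0$ for some $\theta\in\Theta$. The vectors $\pm e_j$ will do; for part c) we take the directions used in \cite{B2}. Given $\theta$, write $x=(x_\theta,x')$ and $\xi=(\xi_\theta,\xi')$ for the components along and orthogonal to $\theta$. Put
\[
M=\bigcap_\theta L^2_{x_\theta}L^\infty_{x',t},\qquad
Y=\sum_\theta L^\infty_{x_\theta}L^2_{x',t},\qquad
N=\bigcap_\theta L^1_{x_\theta}L^2_{x',t},
\]
where an intersection carries the maximum of the norms. By H\"older's inequality,
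\begin{equation}\label{holder}
\|vw\|_{L^2}\le\|v\|_M\|w\|_Y,\qquad \|uvw\|_N\le\|u\|_M\|vw\|_{L^2}\le\|u\|_M\|v\|_M\|w\|_Y .
\end{equation}
Let $X_\la$ be the space $C_tL^2_x\cap M\cap Y$ with the norm
\[
\|f\|_{X_\la}=\la^{\frac n2}\|f\|_{C_tL^2_x}+\la^{\frac12}\|f\|_M+\la^{\frac{n+1}2}\|f\|_Y .
\]
The weights are chosen so that $\|f(\la x,\la^2t)\|_{X_\la}=\|f\|_{X_1}$. All these spaces are stable under convolution with integrable kernels, and under multiplication by bounded functions that are continuous in $t$.

We write $\partial^k$ for any derivative $\partial_x^\alpha\partial_t^j$ with $|\alpha|+2j=k$. A function of frequency $\les\la$ is reproduced by a rescaled Schwartz kernel, so it obeys the Bernstein inequalities
\begin{equation}\label{bern}
\|\partial^kf\|_{X_\la}\les\la^k\|f\|_{X_\la},\qquad
\|f\|_{L^\infty}\les\min\big(\la^{\frac n2}\|f\|_{C_tL^2_x},\,\la^{\frac{n+3}2}\|f\|_N\big).
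\end{equation}
The second one, applied to the low frequency tail, shows that $f=\sum_\mu f_\mu$ uniformly if $f$ has bounded frequency and lies in $C_tL^2_x$ or in $N$.

\section{Linear Estimates}\label{LI}

We begin with free solutions.

\begin{proposition}\label{free}
If $\hat g$ is supported where $|\xi|\approx\la$, then $\|e^{-it\Delta}g\|_{X_\la}\les\la^{\frac n2}\|g\|_{L^2}$.
\end{proposition}

\begin{proof}
Scaling reduces us to $\la=1$. The bound in $C_tL^2_x$ is clear.

For the bound in $Y$, split $g$ into finitely many pieces, so that $\xi_\theta\approx1$ on the support of $\hat g$ for some $\theta$. Let $h(D)$ be the multiplier in $(x',t)$ with symbol $h=(\tau-|\xi'|^2)^{1/2}$. The substitution $\tau=|\xi|^2$ in $\int e^{i(x\cdot\xi+t|\xi|^2)}\hat g(\xi)\,d\xi$ gives
\begin{equation}\label{lateral}
e^{-it\Delta}g=e^{ix_\theta h(D)}\psi,\qquad\text{where}\quad \hat g(\xi)=2\xi_\theta\,\hat\psi(\xi',|\xi|^2)\ \text{ for }\xi_\theta>0 .
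\end{equation}
Here $\|\psi\|_{L^2_{x',t}}\approx\|g\|_{L^2}$. Plancherel's theorem now yields $\|e^{-it\Delta}g\|_{L^\infty_{x_\theta}L^2_{x',t}}\les\|g\|_{L^2}$.

For the bound in $M$, let $U=e^{-it\Delta}\chi(D)$, where $\chi\in C_c^\infty(\R^n)$ equals $1$ on the annulus in question. Then $UU^*$ is convolution with
\[
K(x,t)=(2\pi)^{-n}\int e^{i(x\cdot\xi+t|\xi|^2)}|\chi(\xi)|^2\,d\xi .
\]
The dispersive estimate gives $|K|\les\langle t\rangle^{-n/2}$, and integration by parts gives $|K|\les\langle x\rangle^{-n}$ when $|x|\gg|t|$. Hence $|K|\les\langle x_\theta\rangle^{-n/2}$, which is integrable in $x_\theta$ since $n\ge3$. By Young's inequality $UU^*$ maps $L^2_{x_\theta}L^1_{x',t}$ to $L^2_{x_\theta}L^\infty_{x',t}$. So $U$ maps $L^2$ to $L^2_{x_\theta}L^\infty_{x',t}$ for every $\theta$.
\end{proof}

The inhomogeneous estimate follows by superposing truncated free solutions.

\begin{proposition}\label{inh}
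Let $f\in N$, with $\hat f$ supported in $\{\la/2\le|(\xi,\tau)|\le2\la\}$. Then $Lv=f$ has a solution of frequency $\les\la$ with $\|v\|_{X_\la}\les\la^{\frac{n-1}2}\|f\|_N$.
\end{proposition}

\begin{proof}
Again let $\la=1$. The symbol of $L$ is $|\xi|^2-\tau$. At its zeros in the compact set $\{\frac12\le|(\xi,\tau)|\le2\}$ we have $\xi\ne0$. We can therefore cover this set by finitely many open balls such that one of the two cases below holds on the closed double of each. After a smooth partition of unity, $\hat f$ is supported in one ball.

\emph{Case 1: $\tau\ne|\xi|^2$.} Take $\hat v=(|\xi|^2-\tau)^{-1}\hat f$. Then $v$ and $\partial_tv$ are convolutions of $f$ with fixed Schwartz functions. Young's inequality bounds them by $\|f\|_N$ in $L^q_{x_\theta}L^r_{x',t}$, for all $\theta$ and all $q,r\in[2,\infty]$. This controls $v$ in $M$, in $Y$, and in $H^1_tL^2_x\subset C_tL^2_x$.

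\emph{Case 2: $\xi_\theta>0$ and $\tau>|\xi'|^2$, for a fixed $\theta$.} Now $|\xi|^2-\tau=(\xi_\theta+h)(\xi_\theta-h)$, with $h$ smooth and positive. Let $\hat F=i(\xi_\theta+h)^{-1}\hat f$, so that $\|F\|_N\les\|f\|_N$. Set
\begin{equation}\label{rep}
v=\int_\R 1_{\{x_\theta>y\}}\,w^y\,dy,\qquad w^y=e^{i(x_\theta-y)h(D)}F(y,\cdot).
\end{equation}
Then $(\partial_{x_\theta}-ih(D))v=F$, and so $Lv=-(\partial_{x_\theta}+ih(D))F=f$. By \eqref{lateral}, each $w^y$ is a free solution with $|\xi|\approx1$, and Proposition \ref{free} gives
\begin{equation}\label{wy}
\|w^y\|_{X_1}+\|w^y\|_{L^\infty_{x_\theta}L^2_{x',t}}\les\|F(y,\cdot)\|_{L^2_{x',t}} .
\end{equation}
Minkowski's inequality yields $\|v\|_{X_1}\les\|f\|_N$, with continuity in time by dominated convergence. Finally, $\tau$ is bounded on the support of $\hat v$ by \eqref{rep}. Since $Lv=f$, this support lies in the union of the ball and the paraboloid $\tau=|\xi|^2$. So $v$ has frequency $\les1$.
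\end{proof}

\section{Definition of spaces}\label{DF}

Let $X$ be the space of bounded continuous functions $u$ on $\R^n\times\R$ such that
\[
u=\sum_\la u_\la,\qquad \|u\|_X=\sum_\la\|u_\la\|_{X_\la}<\infty .
\]
By \eqref{bern} the series converges uniformly and $\|u\|_{L^\infty}\les\|u\|_X$. A Cauchy sequence in $X$ converges uniformly, and its dyadic pieces converge in $\ell^1(X_\la)$, so $X$ is complete. Also $\|\bar u\|_X=\|u\|_X$.

\begin{lemma}\label{basic}
a) If $f$ has frequency $\les\la$, then $\|f\|_X+\|f\|_{C_tB}\les\|f\|_{X_\la}$.

b) $\|u\|_{C_tB}\les\|u\|_X$ and $\|e^{-it\Delta}g\|_X\les\|g\|_B$.

c) If $\Omega\subset\R^{n+1}$ is compact and $0\le k\le2$, then $\sum_\la\|\partial^ku_\la\|_{L^2(\Omega)}\les_\Omega\|u\|_X$.
\end{lemma}

\begin{proof}
All three weights in the norm of $X_\la$ have exponent at least $\frac12$. Hence
\[
\|f_\mu\|_{X_\mu}+\mu^{\frac n2}\|P_\mu f\|_{C_tL^2_x}\les(\mu/\la)^{\frac12}\|f\|_{X_\la},\qquad\mu\les\la,
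\]
and summing in $\mu$ gives a). For b), apply a) to $u_\la$ and to $e^{-it\Delta}P_\la g$, and use Proposition \ref{free}. For c), both $L^\infty$ and $Y$ embed in $L^2(\Omega)$, so that
\[
\|\partial^ku_\la\|_{L^2(\Omega)}\les_\Omega\la^k\min(1,\la^{-\frac{n+1}2})\|u_\la\|_{X_\la}\le\|u_\la\|_{X_\la}.\qedhere
\]
\end{proof}

By c), both sides of \eqref{E} are locally integrable when $u$ is small in $X$. The equation then holds in distributions if and only if it holds almost everywhere, and we may multiply it by bounded functions.

The problem $Lv=f$, $v(0)=0$ has at most one solution in $C_tB$, as one sees by applying $P_\la$ and using uniqueness in $C_tL^2_x$. We denote this solution, when it exists, by $L^{-1}f$. For $v\in X$ we have $L^{-1}Lv=v-e^{-it\Delta}v(0)$, so b) gives
\begin{equation}\label{LL}
\|L^{-1}Lv\|_X\les\|v\|_X .
\end{equation}
If $f\in N$ has frequency $\les\la$, we apply Proposition \ref{inh}, a) and \eqref{LL} to each $f_\mu$ and obtain
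\begin{equation}\label{LN}
\|L^{-1}f\|_X\les\sum_{\mu\les\la}\mu^{\frac{n-1}2}\|f\|_N\les\la^{\frac{n-1}2}\|f\|_N .
\end{equation}

\section{Multilinear Estimates}\label{ME}

Parts a) and b) of the theorem need only two product estimates.

\begin{lemma}\label{prod}
Let $\nu\le\mu\le\la$. Then
\begin{equation}\label{alg}
\|v_\mu w_\la\|_X\les\|v_\mu\|_{X_\mu}\|w_\la\|_{X_\la}.
\end{equation}
If $j+k+l=2$ and $j\ge1$, then
\begin{equation}\label{tri}
\|L^{-1}(\partial^ju_\nu\,\partial^kv_\mu\,\partial^lw_\la)\|_X\les\|u_\nu\|_{X_\nu}\|v_\mu\|_{X_\mu}\|w_\la\|_{X_\la}.
\end{equation}
\end{lemma}

\begin{proof}
Both products have frequency $\les\la$. For \eqref{alg}, use Lemma \ref{basic}\,a) and put $v_\mu$ in $L^\infty$. For \eqref{tri}, use \eqref{LN} and put the three factors in $M$, $M$ and $Y$, as in \eqref{holder}. The derivatives cost $\nu^j\mu^k\la^l\le\nu\la$, so the total constant is
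\[
\la^{\frac{n-1}2}\cdot\nu\la\cdot\nu^{-\frac12}\mu^{-\frac12}\la^{-\frac{n+1}2}=(\nu/\mu)^{\frac12}\le1.\qedhere
\]
\end{proof}

The norm of $X$ is an $\ell^1$ sum, so these bounds can be added over any set of frequencies. In particular $X$ and $\A=\C\oplus X$ are Banach algebras, up to equivalence of norms. We write $c\in\A$ as $c=\sum_{\nu\ge0}c_\nu$, where the additional index $\nu=0$ stands for the constant part. For $u\in X$ let $u_{>\nu}=\sum_{\la>\nu}u_\la$ and $u_{\le\nu}=u-u_{>\nu}$; thus $u_{>0}=u$. By \eqref{alg}, the series
\[
T(c,u)=\sum_{\nu\ge0}c_\nu u_{>\nu},\qquad \Pi(c,u,v)=\sum_{\nu\ge0}c_\nu u_{>\nu}v_{>\nu}
\]
define bounded multilinear maps $\A\times X\to X$ and $\A\times X\times X\to X$.

\begin{proposition}\label{main}
There is a bounded trilinear map $G:\A\times X\times X\to X$, whose values vanish at $t=0$, such that \eqref{key} holds for all $c\in\A$ and $u\in X$.
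\end{proposition}

\begin{proof}
The Leibniz rule $L(vw)=vLw+wLv-2\nabla v\cdot\nabla w$, applied to $v^2$ and then to $bv^2$, gives
\[
b(\nabla v)^2=bv\,Lv-\tfrac12L(bv^2)+\tfrac12(Lb)v^2-2v\,\nabla b\cdot\nabla v .
\]
Take $b=c_\nu$ and $v=u_{>\nu}$, and note that
\[
(\nabla u)^2=(\nabla v)^2+\nabla u_{\le\nu}\cdot\nabla(u+u_{>\nu}),\qquad Lv=Lu-Lu_{\le\nu}.
\]
Summing over $\nu\ge0$ we find
\begin{equation}\label{id}
c(\nabla u)^2=T(c,u)Lu-\tfrac12L\Pi(c,u,u)+R(c,u,u),
\end{equation}
where
\[
\begin{split}
R(c,u,v)=\sum_{\nu>0}\Big[\,&c_\nu\nabla u_{\le\nu}\cdot\nabla(v+v_{>\nu})-c_\nu(Lu_{\le\nu})v_{>\nu}\\
&+\tfrac12(Lc_\nu)u_{>\nu}v_{>\nu}-2u_{>\nu}\nabla c_\nu\cdot\nabla v_{>\nu}\Big].
\end{split}
\]
There is no term with $\nu=0$, because $c_0$ is constant and $u_{\le0}=0$. To justify \eqref{id}, first keep only finitely many of the smooth pieces $c_\nu$ and $u_\la$. One can then pass to the limit, since every series converges absolutely in $L^1_{loc}$: put the differentiated factors in $L^2_{loc}$ by Lemma \ref{basic}\,c), and the others in $L^\infty$.

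Now expand $R$ into products of three dyadic pieces. In each product a factor of lowest frequency is differentiated. In the first term, $u$ and $v$ are both differentiated and the frequency of $u$ is at most $\nu$. In the second term the lowest frequency is that of $Lu_{\le\nu}$, and in the last two it is that of $c_\nu$. So \eqref{tri} applies throughout, and
\[
\|L^{-1}R(c,u,v)\|_X\les\|c\|_\A\|u\|_X\|v\|_X .
\]
In view of \eqref{LL} and \eqref{id}, the map $G=L^{-1}R-\frac12L^{-1}L\Pi$ has the required properties.
\end{proof}

\section{The integrating factor}\label{IF}

We call a map between real Banach spaces \emph{analytic} if near the origin it is the sum of a series $\sum_kH_k(u,\dots,u)$, where $H_k$ is $k$-linear and $\|H_k\|\le C^{k+1}$. Compositions of such maps are analytic when the inner map vanishes at the origin. We use the analytic inverse function theorem (see \cite{W}) in the following form. If $H$ is an analytic map of a Banach space to itself and $H(u)=O(\|u\|^2)$, then $u\mapsto u-H(u)$ is a bijection between two neighborhoods of the origin, and its inverse is analytic.

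\begin{proof}[Proof of Theorem \ref{T}\,a)]
Let $u$ be small in $X$. The power series of $Q$ shows that $q=Q(u,\bar u)\in\A$ is an analytic function of $u$. So is the operator $K_u:a\mapsto T(aq,u)$ on $\A$, which has norm $O(\|u\|_X)$. Therefore
\[
a=\sum_{m\ge0}K_u^m1
\]
is analytic in $u$ and solves $a=1+T(aq,u)$. Moreover $\|a-1\|_{L^\infty}\les\|u\|_X$, so $a$ vanishes nowhere. The map $H(u)=G(aq,u,u)$ is analytic and $O(\|u\|_X^2)$, and $H(u)$ vanishes at $t=0$. Proposition \ref{main} with $c=aq$ gives
\[
a\big(Lu-q(\nabla u)^2\big)=Lu+T(aq,u)Lu-aq(\nabla u)^2=L\big(u-H(u)\big),
\]
which is \eqref{factor}. Hence a small $u\in X$ solves \eqref{E} if and only if
\begin{equation}\label{fix}
u-H(u)=e^{-it\Delta}g .
\end{equation}

We apply the inverse function theorem and Lemma \ref{basic}\,b). For every small $\e$ there is $\delta>0$ such that, when $\|g\|_B<\delta$, \eqref{fix} has exactly one solution with $\|u\|_X\le\e$. It is given by
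\[
u=\sum_{k\ge1}\Phi_k(g),
\]
where $\Phi_k$ is the diagonal of a real $k$-linear map $B^k\to X$ of norm at most $C_0^k$. We arrange that $C_0\delta\le\frac12$. Then
\begin{equation}\label{lip}
\|\Phi_k(g)-\Phi_k(\tilde g)\|_X\les k2^{-k}\|g-\tilde g\|_B\qquad\text{for }\|g\|_B,\|\tilde g\|_B<\delta ,
\end{equation}
and the sum over $k$ is the Lipschitz bound.
\end{proof}

\section{Smooth solutions}\label{SM}

Higher regularity follows from the power series. Its $k$-th term is exponentially small, yet it can raise the frequency only by a factor $k$. For a general account of such expansions see \cite{BT}.

\begin{proof}[Proof of Theorem \ref{T}\,b)]
We claim that if $\hat g$ is supported in $\{|\xi|\le\rho\}$, then the Fourier transform of $\Phi_k=\Phi_k(g)$ is supported in $\{|\xi|\le k\rho\}$. The solution with data $rg$, $-1\le r\le1$, is $\sum_kr^k\Phi_k$. Insert it in \eqref{E} and compare powers of $r$ in $L^1_{loc}$. This gives $\Phi_1=e^{-it\Delta}g$. For $k\ge2$ it gives $\Phi_k(0)=0$, and expresses $L\Phi_k$ as a finite combination of products of functions $\Phi_j,\overline{\Phi_j},\nabla\Phi_j$ whose indices $j<k$ add up to $k$. By induction $L\Phi_k$ has Fourier support in $\{|\xi|\le k\rho\}$. By uniqueness for the linear equation, so does $\Phi_k$.

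Now let $g$ be as in b), and let $\sigma=s-\frac n2>0$. Given $k$ and $\la$, let $\tilde g$ be the sharp Fourier truncation of $g$ to $\{|\xi|\le\la/(2k)\}$. Then $\|\tilde g\|_B\le\|g\|_B$, and $P_\la\Phi_k(\tilde g)=0$ by the claim. By \eqref{lip},
\[
\la^s\|P_\la\Phi_k(g)\|_{C_tL^2_x}\les k2^{-k}\la^\sigma\|g-\tilde g\|_B
\le k2^{-k}\sum_{\mu>\la/(4k)}(\la/\mu)^\sigma\mu^s\|P_\mu g\|_{L^2}.
\]
The last sum is a convolution on $2^{\mathbb Z}$ whose kernel has $\ell^1$ norm $O_s(k^\sigma)$. Taking $\ell^2$ norms in $\la$ and summing over $k$, we get
\[
\Big(\sum_\la\la^{2s}\|P_\la u\|_{C_tL^2_x}^2\Big)^{\frac12}\les_s\sum_{k\ge1}k^{1+\sigma}2^{-k}\,\|g\|_{\dot H^s}\les_s\|g\|_{\dot H^s}.
\]
Thus $\sum_\la P_\la u$ converges in $C_t\dot H^s$, with the stated bound. Note that $\delta$ does not depend on $s$.
\end{proof}

\section{Appendix}

It remains to place the solution in the space $Z=Z^{\frac n2}$ of \cite{B2}. We say that $f$ has \emph{modulation $\le d$} if $|\tau-|\xi|^2|\le d$ on the support of $\hat f$. Let $\Lambda_d$ have the symbol $1-\sum_{\kappa>d}\varphi(|\tau-|\xi|^2|/\kappa)$. It fixes functions of modulation $\le d$, and its values have modulation $\le2d$. With $p=\frac{2(n+2)}n$, put
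\begin{gather*}
\|f\|_{E_\la}=\|f\|_{X_\la}+\la^{\frac n2}\|f\|_{L^p},\\
\|f\|_{Z_\la}=\sup_d\Big(\|\Lambda_df\|_{E_\la}+\la^{\frac n2}d^{\frac12}\|f-\Lambda_df\|_{L^2}\Big),\qquad
\|u\|_Z=\sum_\la\|u_\la\|_{Z_\la}.
\end{gather*}
This is equivalent to the norm in \cite[Section 4]{B2}. We have moved the weight $\la^{n/2}$ into the dyadic norm, and the $L^2$ term is the $X^{0,\frac12,\infty}$ component. Since $\Lambda_du_\la=u_\la$ for large $d$, $Z$ is a Banach space embedded in $X$. The only additional tool we need is the inequality $\|e^{-it\Delta}g\|_{L^p}\les\|g\|_{L^2}$ of Strichartz \cite{St}. With it, Proposition \ref{free}, \eqref{wy} and Proposition \ref{inh} hold for $E_\la$, by the same proofs.

\begin{lemma}\label{crit}
Let $f\in C_tL^2_x$ have frequency $\les\la$. Suppose that for each $d$ there is a function $f'$ of modulation $\le d$ with
\[
\|f'\|_{E_\la}+\la^{\frac n2}d^{\frac12}\|f-f'\|_{L^2}\le1 .
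\]
Then $\|f\|_Z\les1$.
\end{lemma}

\begin{proof}
We first recall the usual transference bound
\begin{equation}\label{transfer}
\|\Lambda_dw_\kappa\|_{E_\kappa}\les\kappa^{\frac n2}d^{\frac12}\|w\|_{L^2}.
\end{equation}
To prove it, scale to $\kappa=1$. For $d\ge\frac1{100}$ it follows from Young's inequality, as in Case 1 of Proposition \ref{inh}. For smaller $d$ write
\[
\Lambda_dw_1=\frac1{2\pi}\int_{|r|\le2d}e^{itr}e^{-it\Delta}g^r\,dr,\qquad \widehat{g^r}(\xi)=\widehat{\Lambda_dw_1}(\xi,|\xi|^2+r).
\]
Each $\widehat{g^r}$ is supported where $|\xi|\approx1$, so Proposition \ref{free} and the Cauchy--Schwarz inequality give \eqref{transfer}.

Now let $w=f-f'$. Then $\Lambda_df_\kappa=f'_\kappa+\Lambda_dw_\kappa$ and $f_\kappa-\Lambda_df_\kappa=w_\kappa-\Lambda_dw_\kappa$. Hence $\|f_\kappa\|_{Z_\kappa}\les(\kappa/\la)^{1/2}$, which is summable over $\kappa\les\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}\,c)]
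We apply Lemma \ref{crit} to the three kinds of functions from which $G$ is built.

\emph{Free solutions.} For $f=e^{-it\Delta}P_\la g$ take $f'=f$. This gives $\|e^{-it\Delta}g\|_Z\les\|g\|_B$, so $L^{-1}L$ is bounded on $Z$.

\emph{The solutions $v$ in Proposition \ref{inh}.} Let $\la=1$. For $d\gg1$ take $f'=v$. For $d\les1$ take $f'=0$ in Case 1, where $v\in L^2$. In Case 2, mollify $1_{(0,\infty)}$ to a function $\eta$ with Fourier support in $[-\gamma d,\gamma d]$, where $\gamma$ is a small constant. Then $\|\eta\|_{L^\infty}\les1$ and $\|1_{(0,\infty)}-\eta\|_{L^2}\les d^{-1/2}$. The function $f'=\int\eta(x_\theta-y)w^y\,dy$ has modulation $\le d$, and \eqref{rep} and \eqref{wy} give both required bounds. So \eqref{LN}, and with it \eqref{tri}, holds with $Z$ on the left.

\emph{The terms of $\Pi$.} By symmetry these have the form $bv_\la$, where $b=c_\nu u_\mu$ and $\nu<\mu\le\la$. As in \cite{B2}, the threshold is $d\approx\mu\la$. For $d\les\mu\la$ take $f'=0$, since by \eqref{holder}
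\[
\la^{\frac n2}(\mu\la)^{\frac12}\|bv_\la\|_{L^2}\le\|b\|_{X_\mu}\|v_\la\|_{X_\la}.
\]
For $d\gg\mu\la$ take $f'=b\,\Lambda_{d/4}v_\la$ and put $b$ in $L^\infty$. This $f'$ has modulation $\le d$, because multiplication by $b$ changes the modulation by $O(\mu\la)$. We conclude that
\[
\|c_\nu u_\mu v_\la\|_Z\les\|c_\nu\|_{L^\infty}\|u_\mu\|_{X_\mu}\|v_\la\|_{Z_\la}.
\]

It follows that $G:\A\times Z\times Z\to Z$ is bounded. Hence $H$ is analytic and $O(\|u\|_Z^2)$ as a map of $Z$ to itself, and the inverse function theorem solves \eqref{fix} in $Z$, with analytic and Lipschitz dependence on $g$. Since $\|u\|_X\le\|u\|_Z$, after decreasing $\delta$ this solution is the one found in a), and it is the only solution with $\|u\|_Z\le\e$.
\end{proof}

\end{document}
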